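\documentclass[11pt,twoside]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sint}{{\textstyle\int}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\bary}{\mathsf{b}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\xto}{\xrightarrow}
\newcommand{\heading}[1]{\medskip\noindent{\bf #1.}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ev}{ev}

\title{A Short Proof of Lie's Third Theorem for Lie $\infty$-algebras}
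\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Rogers and Wolfson that Henriques'
integration of a finite-type Lie $\infty$-algebra over $\R$ has a
finite-dimensional model. Our model is defined by formulas. For a Lie algebra,
it is an open part of the product of the nerve of a matrix group with a
countable simplicial set, and its properties follow from the Weierstrass
approximation theorem. The higher degrees are then added by means of a linear
gauge condition.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A {\bf Lie $\infty$-algebra} is a homologically graded real $L_\infty$-algebra
$L=L_0\oplus L_1\oplus\cdots$. It has {\bf finite type} if every $L_k$ is
finite-dimensional. Following Sullivan \cite{Sull}, one integrates $L$ by taking
as $n$-simplices the $L$-valued differential forms on $\Delta^n$ which solve the
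Maurer--Cartan equation. Henriques \cite{Hen} showed that for $L$ of finite type
the result $\sint L$ is a {\bf Lie $\infty$-group}, i.e.\ a Kan simplicial
Banach manifold with a single vertex.

This object is very large. Already for a Lie algebra, its $1$-simplices form a
path space. For nilpotent $L$, Getzler \cite{Get} cut it down to finite
dimensions by a gauge condition, and \v{S}evera and \v{S}ira\v{n} \cite{SS}
showed that in general this condition yields a finite-dimensional \emph{local}
integration. The global problem was solved by Rogers and Wolfson \cite{RW}.

\heading{Main Result}
The purpose of this paper is to give a direct and elementary proof of their
theorem.

\begin{theorem}[Lie's 3rd Theorem for Lie $\infty$-algebras
{\cite[Thm.\ 1.1]{RW}}]\label{t:main}
For every finite-type Lie $\infty$-algebra $L$ over $\R$, there are a
finite-dimensional Lie $\infty$-group $\cG$ and a weak equivalence
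\[
  \cG\xto{\sim}\sint L .
\]
\end{theorem}

The manifolds $\cG_n$ which we construct are Hausdorff and second countable,
and
\begin{equation}\label{e:dim}
  \dim\cG_n=\sum_{k=1}^n\binom{n}{k}\dim H_{k-1}(L).
\end{equation}

\heading{Constructing $\cG$}
There are two steps. The first treats a Lie algebra $\g$. Realize $\g$ as the
Lie algebra of a closed connected matrix group $G$. An $n$-simplex of $\sint\g$
is then a map $\Delta^n\to G$, up to left translation. When
$g_0,\dots,g_n\in G$ are close together, the straight simplex $\sum t_ig_i$ in
the space of matrices lies in a tubular neighborhood $U$ of $G$, and retracts to
a simplex of $G$. This gives a local integration of $\g$, in which horns need
not have fillers. To supply them, we allow the simplices to bend, and consider
\begin{equation}\label{e:bend}
  t\longmapsto\sum_{i=0}^n t_i\,g_i\,\varphi_i(t),
\end{equation}
where each $\varphi_i$ is a matrix of polynomials with \emph{rational}
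coefficients. The $\varphi_i$ range over a countable discrete set, so they
contribute nothing to the dimension. Since there is one for each vertex, the
formula is compatible with all faces and degeneracies, and with left
translation. Finally, there are enough of them to approximate any continuous
simplex with vertices $g_0,\dots,g_n$. Keeping those $(g,\varphi)$ for which
\eqref{e:bend} stays in $U$, we obtain the following, where $NG$ is the nerve
of $G$.

\begin{theorem}[Section \ref{s:base}]\label{t:base}
Let $G\subset\GL_\nu(\R)$ be a closed connected subgroup with Lie algebra $\g$.
There are a countable simplicial set $K$, a Lie $\infty$-group $Y$ which is
level-wise open in $NG\times K$, and a weak equivalence $Y\xto{\sim}\sint\g$.
\end{theorem}

For the second step we may assume that $L$ is {\bf minimal}, i.e.\ that its
differential vanishes. Set $X^k:=\sint(L/L_{\ge k})$, so that $X^1=\sint L_0$.
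To lift a simplex from $X^{k-1}$ to $X^k$ is to choose a primitive of a closed
form with values in a flat bundle. This problem is linear, so it can be gauge
fixed globally.

\begin{theorem}[Section \ref{s:step}]\label{t:step}
Let $L$ be minimal and of finite type, and let $k\ge2$. Every weak equivalence
of Lie $\infty$-groups $f\colon Y\to X^{k-1}$ extends to a commuting square of
Lie $\infty$-groups
\[
  \xymatrix{
    Y' \ar[r]^-{\sim} \ar[d]_{\pi} & X^k \ar[d] \\
    Y \ar[r]^-{\sim}_-{f} & X^{k-1}
  }
\]
in which the top map is a weak equivalence, and $Y'_n$ is diffeomorphic over
$Y_n$ to $Y_n\times(L_{k-1})^{\binom nk}$.
\end{theorem}

\heading{Relation to Earlier Work}
To our knowledge, the argument of \cite{RW} is the only previous proof of
Theorem \ref{t:main}; see \cite[\S1]{CdH} for a recent account of the
integration problem. Rogers and Wolfson construct a good \'etale hypercover of
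$NG$ using Quinn's theory of stratified spaces, and lift it stage by stage
through the Postnikov tower of $\sint\g$. For this, and for the higher degrees,
they develop minimal fibrations and $k$-invariants, both for Lie
$\infty$-groups and for $L_\infty$-algebras.

From their paper we take the overall plan: find a model of $\sint\g$ which is
level-wise \'etale over $NG$, and then attach finite-dimensional fibers built
from Whitney forms. We use none of their results. Formula \eqref{e:bend}, which
appears to be new, replaces both the hypercover and the tower of $\sint\g$. In
place of $k$-invariants, Theorem \ref{t:step} combines two known devices. One
is Henriques' use of parallel transport to untwist the Maurer--Cartan equation
degree by degree \cite[\S5]{Hen}. The other is Getzler's use of Dupont's
operator as a gauge \cite{Get}. No homotopy group of $\sint L$ or of $G$ has to
be computed.

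The theory of \cite{RW} also gives results beyond Theorem \ref{t:main}, which we
do not address. Their model is shown to be locally minimal, with contractible
components, and they study its truncations.

\heading{Outline of Paper}
Section \ref{s:prelim} fixes notation and states the results which we quote.
Theorem \ref{t:base} is proved in Section \ref{s:base}. In Section \ref{s:main}
we prove Theorem \ref{t:step}, deduce Theorem \ref{t:main}, and write out the
model for a string Lie $2$-algebra.

\section{Preliminaries}\label{s:prelim}

\subsection{Simplicial sets}
We write $\Delta^n$ for both the simplicial and the geometric $n$-simplex. The
latter has vertices $e_i$ and barycentric coordinates $t_i$. A monotone map
$\alpha\colon[m]\to[n]$ also denotes the affine map
$e_j\mapsto e_{\alpha(j)}$, so that
\begin{equation}\label{e:bary}
  \alpha^*t_i=\sum_{\alpha(j)=i}t_j .
\end{equation}
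For an $n$-simplex $\beta\colon[n]\to[1]$ of $\Delta^1$, put
$\tau_\beta:=\beta^*t_1$. Then $\alpha^*\tau_\beta=\tau_{\beta\alpha}$, and the
two constant maps $\beta$ give the constant functions $0$ and $1$. We use these
functions to write down simplicial homotopies. Face maps are denoted by
$\partial_i$, and $\Sing$ is the complex of continuous singular simplices.

We need three standard facts; see e.g.\ \cite{GJ}.
\begin{enumerate}
\item[(S1)] A surjective homomorphism of simplicial abelian groups is a Kan
  fibration. In particular, simplicial abelian groups are Kan complexes.
\item[(S2)] The pullback of a weak equivalence along a Kan fibration is a weak
  equivalence.
\item[(S3)] If a group $\Gamma$ acts freely on a simplicial set $A$, then
  $A\to A/\Gamma$ is a covering. Hence $A/\Gamma$ is Kan if $A$ is, and an
  equivariant weak equivalence between simplicial sets with free
  $\Gamma$-actions induces a weak equivalence of quotients.
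\end{enumerate}

\subsection{Lie $\infty$-groups}\label{s:liegroups}
Manifolds are smooth Banach manifolds. A smooth map is a submersion if it has a
local section through every point of its source. A simplicial manifold $X$ is
{\em reduced} if $X_0=\ast$, and {\em finite-dimensional} if every $X_n$ is. A
map $f\colon X\to X'$ of reduced simplicial manifolds is a {\em Kan fibration}
if the maps
\[
  \lambda^n_j(f)\colon X_n\longrightarrow
  \Lambda^n_j(f):=\Hom(\Lambda^n_j,X)\times_{\Hom(\Lambda^n_j,X')}X'_n
\]
are surjective submersions for all $n\ge1$ and $0\le j\le n$. This condition is
read inductively: if it holds in degrees less than $n$, then $\Lambda^n_j(f)$ is
a manifold \cite[Cor.\ 2.5]{Hen}. Kan fibrations are closed under composition
\cite[Lem.\ 2.8]{Hen}. A {\em Lie $\infty$-group} is a reduced $X$ for which
$X\to\ast$ is a Kan fibration.

For a manifold $T$, let $X(T)$ be the simplicial set of smooth maps
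$T\to X_\bullet$. For a pointed manifold $\p=(T,z)$, the {\em stalk} $\p X$ is
the simplicial set of germs at $z$ of such maps.

As in \cite{RW}, a map of Lie $\infty$-groups is a {\em weak equivalence} if it
induces isomorphisms on the sheaves of simplicial homotopy groups
\cite[\S3]{Hen}. Stalks commute with colimits and finite limits of sheaves, and
together they detect isomorphisms. Hence $\p(\pi_nX)=\pi_n(\p X)$, and $f$ is a
weak equivalence if and only if $\p f$ is a weak equivalence of simplicial sets
for every $\p$; compare \cite[\S5]{RZ}. We adopt the latter condition as the
definition for maps between arbitrary simplicial manifolds. Smooth simplicial
homotopy equivalences satisfy it.

\subsection{$L_\infty$-algebras and integration}\label{s:int}
A finite-type Lie $\infty$-algebra $L$ is encoded by its Chevalley--Eilenberg
algebra $(C^*(L),\delta)$. This is the free graded commutative algebra whose
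space of generators in degree $k\ge1$ is $L_{k-1}^*$, with differential dual to
the brackets. Morphisms of $L_\infty$-algebras correspond contravariantly to
morphisms of these dg algebras.

Fix an integer $r\ge1$, and let $\Omega(\Delta^n)$ be the Banach dg algebra of
forms $a$ such that $a$ and $da$ are of class $C^r$. By definition,
\[
  (\sint L)_n:=\Hom_{\mathrm{dga}}\bigl(C^*(L),\Omega(\Delta^n)\bigr)
  \ \subset\ \bigoplus_{k=1}^n\Omega^k(\Delta^n)\otimes L_{k-1}.
\]
This is a submanifold of the Banach space on the right, and $\sint$ is a functor
to Lie $\infty$-groups \cite[Thm.\ 5.10]{Hen}, \cite[\S4]{SS}.

\begin{example}[Lie algebras {\cite[Ex.\ 5.5]{Hen}}]\label{ex:lie}
For a finite-dimensional manifold $U$, let $S(U)$ be the simplicial manifold
with $S(U)_n:=C^{r+1}(\Delta^n,U)$. Let $G$ be a Lie group with Lie algebra
$\g$. The $n$-simplices of $\sint\g$ are the $\g$-valued $1$-forms $\theta$
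with $d\theta=\frac12[\theta,\theta]$, and
\[
  S(G)_n\longrightarrow G\times(\sint\g)_n,\qquad
  \sigma\longmapsto\bigl(\sigma(e_0),-\sigma^{-1}d\sigma\bigr)
\]
is a diffeomorphism. Here $G$ need not be simply connected, since $\Delta^n$ is.
Thus $\sint\g=S(G)/G$, where $G$ acts by left translation.
\hfill$\blacklozenge$
\end{example}

We use two classical structure theorems.
\begin{enumerate}
\item[(L1)] Every finite-dimensional real Lie algebra is the Lie algebra of a
  closed connected subgroup of some $\GL_\nu(\R)$. This combines Ado's theorem
  with Goto's theorem that a connected Lie group with a faithful
  finite-dimensional representation has one with closed image \cite{Goto}; see
  also \cite{Dj}.
\item[(L2)] Every $L_\infty$-algebra is $L_\infty$-isomorphic to the direct sum
  of a minimal $L_\infty$-algebra and an acyclic complex whose brackets of arity
  at least $2$ vanish \cite[\S4.5.1]{Kon}.
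\end{enumerate}

\subsection{Dupont's contraction}
The Whitney forms $w_{i_0\dots i_m}$ span a subcomplex of $\Omega(\Delta^n)$
isomorphic to the complex of normalized cochains on $\Delta^n$. Integration over
faces defines a projection $P$ onto this subcomplex. Let $h_i$ be the homotopy
operator of the Poincar\'e lemma for the linear contraction of $\Delta^n$ to
$e_i$. Dupont \cite{Dup} showed that, with suitable signs, the operator
\[
  s:=\sum_{m=0}^{n-1}\ \sum_{i_0<\dots<i_m}
  \pm\,w_{i_0\dots i_m}\wedge h_{i_m}\cdots h_{i_0}
\]
of degree $-1$ commutes with all simplicial operators $\alpha^*$ and satisfies
\begin{equation}\label{e:dupont}
  ds+sd=1-P,\qquad Ps=0 .
\end{equation}
See \cite[Lem.\ 3.4, Thm.\ 3.7]{Get} for a proof in the case of polynomial
forms. The $h_i$, and hence $s$, are bounded for each of the norms
$C^0,\dots,C^r$. The identities therefore extend to $C^1$ forms by density, and
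\eqref{e:dupont} then shows that $s$ is a bounded operator on
$\Omega(\Delta^n)$. Likewise, so is each $h_i$.

Given $k\ge1$ and a finite-dimensional vector space $V$, define simplicial
Banach spaces by
\begin{equation}\label{e:spaces}
\begin{aligned}
  E_n&:=\Omega^k(\Delta^n)\otimes V, &\qquad
  Z_n&:=\{b\in\Omega^{k+1}(\Delta^n)\otimes V\mid db=0\},\\
  F_n&:=\{a\in E_n\mid dsa=0\}, &
  W_n&:=\{a\in F_n\mid da=0\}.
\end{aligned}
\end{equation}
The operators $d$ and $s$ commute with constant elements of $\GL(V)$, which
therefore preserve all four spaces.

\begin{lemma}\label{l:gauge}\mbox{}
\begin{enumerate}
\item The operator $1-ds$ is a projection of $E_n$ onto $F_n$.
\item The map $d\colon F_n\to Z_n$ has a bounded linear right inverse $R$.
\item $W_n\cong V^{\binom nk}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:dupont}, $dsds=d(1-P-ds)s=ds$, which proves (1). For (2), take
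$R:=(1-ds)h_0$. A closed form $a$ satisfies $a=Pa+dsa$, so $W_n$ is the space of
closed $V$-valued Whitney $k$-forms. These correspond to $V$-valued $k$-cocycles
on $\Delta^n$, which are freely determined by their values on the $\binom nk$
faces of dimension $k$ containing $e_0$.
\end{proof}

\section{A finite-dimensional model for the Sullivan integral}\label{s:base}

The goal of this section is Theorem \ref{t:base}. Both the Kan condition and the
weak equivalence will come from one approximation lemma.

\subsection{An approximation lemma}

\begin{lemma}\label{l:approx}
Let $M$ be a finite-dimensional normed vector space, and let
$q\colon A\to\Sing M$ be a map of simplicial sets. Suppose that for every
$n\ge1$:
\begin{enumerate}
\item[(a)] every map $\partial\Delta^n\to A$ extends to $\Delta^n$;
\item[(b)] for each $a\in A_n$, there is a uniformly dense set of continuous
  maps $u\colon\Delta^n\to M$ for which some $a'\in A_n$ has the same boundary
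  as $a$ and satisfies $q(a')=q(a)+t_0\cdots t_n\,u$.
\end{enumerate}
Let $U\subset M$ be a connected open set such that $A_U:=q^{-1}(\Sing U)$ is
non-empty. Then $A_U$ is a Kan complex, and $q\colon A_U\to\Sing U$ is a weak
equivalence.
\end{lemma}

\begin{proof}
We first prove the following claim.
\begin{itemize}
\item[$(\ast)$] Let $n\ge1$, let $\sigma\colon\Delta^n\to M$ be continuous, and
  let $b\colon\partial\Delta^n\to A$ satisfy $\|\sigma-q(b)\|<\eps$ on
  $\partial\Delta^n$. Then $b$ has a filler $a'$ with $\|\sigma-q(a')\|<\eps$ on
  $\Delta^n$.
\end{itemize}
By (a), $b$ has some filler $a$. Put $v:=\sigma-q(a)$. The compact set
$\{\|v\|\ge\eps\}$ is disjoint from $\partial\Delta^n$. Choose a continuous
$\chi\colon\Delta^n\to[0,1]$ which equals $1$ on this set and vanishes near
$\partial\Delta^n$. Then $u_0:=\chi v/(t_0\cdots t_n)$ extends continuously by
zero to the boundary, and
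\[
  \|v-t_0\cdots t_n\,u_0\|=(1-\chi)\|v\|<\eps
\]
everywhere. By compactness, the inequality persists when $u_0$ is replaced by
any $u$ sufficiently close to it. Now (b) gives $(\ast)$.

One-dimensional horns in $A_U$ have degenerate fillers. Given a horn
$\Lambda^n_j\to A_U$ with $n\ge2$, extend its image under $q$ to a continuous
map $\sigma\colon\Delta^n\to U$, using a retraction of $\Delta^n$ onto the horn.
Choose $\eps$ so that $U$ contains the $\eps$-neighborhood of
$\sigma(\Delta^n)$. Applying $(\ast)$ first to the missing face and then to
$\Delta^n$, we obtain a filler in $A_U$. Thus $A_U$ is Kan.

Next let $n\ge1$, let $b\colon\partial\Delta^n\to A_U$, and let
$\sigma\colon\Delta^n\to U$ be a filler of $q(b)$. With $\eps$ chosen as before,
$(\ast)$ gives a filler $a'$ of $b$ in $A_U$, and the straight-line homotopy
from $q(a')$ to $\sigma$ stays in $U$ and fixes the boundary. Hence $q$ is
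injective on $\pi_{n-1}$ and surjective on $\pi_n$, for every base point and all
$n\ge1$. It is surjective on $\pi_0$ because $U$ is connected and $A_U$ is
non-empty.
\end{proof}

\subsection{The construction}
Let $G\subset\GL_\nu(\R)$ be closed and connected, and let $M$ be the space of
all real $\nu\times\nu$ matrices, on which $G$ acts by left multiplication. Let
$B$ be a small open ball about $0$ in a linear complement of $\g\subset M$.
Since $G$ is closed, the map $(g,b)\mapsto g(1+b)$ is a diffeomorphism from
$G\times B$ onto an open set $U\subset M$. This is the usual local
trivialization of $\GL_\nu(\R)\to G\backslash\GL_\nu(\R)$. The set $U$ is
connected and $G$-invariant, and projection to the first factor is a smooth
equivariant retraction
\[
  \rho\colon U\to G
\]
which is a homotopy equivalence.

Let $Q_n$ be the additive group of maps $\Delta^n\to M$ whose entries are
polynomials in $t_0,\dots,t_n$ with rational coefficients. By \eqref{e:bary},
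these form a simplicial abelian group $Q$. Define a countable simplicial set $K$
by
\[
  K_n:=\{(\varphi_0,\dots,\varphi_n)\in Q_n^{\,n+1}\mid
  \varphi_i(e_i)=1\text{ for all }i\},\qquad
  (\alpha^*\varphi)_j:=\varphi_{\alpha(j)}\circ\alpha .
\]
Note that $K_0$ is a point. We regard each $K_n$ as a $0$-dimensional manifold.
Let $EG$ be the simplicial manifold with $EG_n=G^{n+1}$ and
$(\alpha^*g)_j=g_{\alpha(j)}$. Its quotient by the diagonal left action of $G$
is $NG$. We let $G$ act trivially on $K$, and consider
\[
  \bary\colon EG\times K\to S(M),\qquad
  \bary(g,\varphi):=\sum_{i=0}^nt_i\,g_i\,\varphi_i .
\]
This map is smooth and $G$-equivariant. It is simplicial, since by
\eqref{e:bary}
\[
  \bary(g,\varphi)\circ\alpha
  =\sum_jt_j\,g_{\alpha(j)}\,(\varphi_{\alpha(j)}\circ\alpha)
  =\bary(\alpha^*g,\alpha^*\varphi).
\]

\begin{definition}\label{d:Y}
Set $\tY:=\bary^{-1}(S(U))\subset EG\times K$ and $Y:=\tY/G\subset NG\times K$.
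Let $f\colon Y\to S(G)/G=\sint\g$ be the map induced by
$(g,\varphi)\mapsto\rho\circ\bary(g,\varphi)$.
\end{definition}

Since $\Delta^n$ is compact, $S(U)_n$ is open in $S(M)_n$. Hence $\tY$ and $Y$
are level-wise open in $EG\times K$ and $NG\times K$ respectively, and $f$ is
smooth. Moreover $\tY_0=G$, so $Y$ is reduced.

\subsection{Proof of Theorem \ref{t:base}}
Fix a pointed manifold $\p=(T,z)$, and let $\ev\colon\p S(M)\to\Sing M$ be
evaluation of germs at $z$.

\smallskip\noindent
{\bf Step 1: The map $\ev\circ\bary\colon\p EG\times K\to\Sing M$ satisfies (a)
and (b).}
Let $n\ge1$. A simplex of $\p EG$ is just the list of its vertices, so every map
$\partial\Delta^n\to\p EG$ has a filler. A map $\partial\Delta^n\to K$ specifies,
for each $i$, compatible polynomial maps $\varphi_i$ on the facets containing
$e_i$, with $\varphi_i(e_i)=1$. These form a horn $\Lambda^n_i\to Q$. Filling
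each of these $n+1$ horns by (S1), we obtain a filler in $K$. This proves (a).

For (b), take an $n$-simplex $(g,\varphi)$ and $u\in Q_n$, and replace
$\varphi_0$ by $\varphi_0+t_1\cdots t_n\,u$. This does not change
$\varphi_0(e_0)$. Nor does it change the boundary, because $\partial_0$ forgets
$\varphi_0$, while $t_1\cdots t_n$ vanishes on the other facets. It adds
$t_0\cdots t_n\,g_0(z)u$ to $\ev\bary(g,\varphi)$. As $g_0(z)$ is invertible, the
maps $g_0(z)u$ are uniformly dense, by the Weierstrass approximation theorem.

\smallskip\noindent
{\bf Step 2: The map $\ev\colon\p S(M)\to\Sing M$ satisfies (a) and (b).}
We use the familiar extension argument for forms on a simplex; compare
\cite[Lem.\ 3.2]{Get}. Let $b\colon\partial\Delta^n\to\p S(M)$ have faces
$b_0,\dots,b_n$. Since $\p S(M)$ is a simplicial abelian group, each horn
$b|_{\Lambda^n_i}$ has a filler $\psi_i$. Then $\sum_it_i\psi_i$ fills $b$: on
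the facet $t_j=0$, it equals $\sum_{i\ne j}t_ib_j=b_j$. For (b), add
$t_0\cdots t_n\,u$ with $u\in Q_n$.

\smallskip
A germ takes values in an open set if and only if its value at $z$ does.
Therefore $A_U=\p\tY$ in Step 1, and $A_U=\p S(U)$ in Step 2. Lemma
\ref{l:approx} applies to both.

\smallskip\noindent
{\bf Step 3: $Y$ is a Lie $\infty$-group.}
By Step 1, every boundary in $K$ has a filler, so $K$ is Kan and $NG\times K$ is
a Lie $\infty$-group. The horn maps $Y_n\to\Hom(\Lambda^n_j,Y)$ are obtained
from those of $NG\times K$ by restricting source and target to open subsets, so
they are submersions. Taking $T$ to be a point, Lemma \ref{l:approx} shows that
the simplicial set underlying $\tY$ is Kan. By (S3), so is that of $Y$. Hence
the horn maps are surjective.

\smallskip\noindent
{\bf Step 4: $f$ is a weak equivalence.}
Consider the commuting diagram
\[
  \xymatrix{
    \p\tY \ar[r]^-{\bary} \ar[dr]_{\sim}
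      & \p S(U) \ar[r]^{\rho} \ar[d]^{\ev}_{\sim}
      & \p S(G) \ar[d]^{\ev} \\
    & \Sing U \ar[r]^{\rho} & \Sing G .
  }
\]
The two marked arrows are weak equivalences by Lemma \ref{l:approx}. The right
vertical arrow is a retract of the middle one, so it is a weak equivalence too.
The bottom arrow is a homotopy equivalence. By the 2-of-3 property,
$\p\tY\to\p S(G)$ is a weak equivalence.

This map is equivariant for the group $\p G$ of germs of maps $T\to G$. As
$G$-manifolds, $\tY_n\cong G\times Y_n$ and $S(G)_n\cong G\times(\sint\g)_n$. So
$\p G$ acts freely on both sides, with quotients $\p Y$ and $\p\sint\g$. By
(S3), $\p f$ is a weak equivalence. \qed

\section{Proof of main theorem}\label{s:main}

\subsection{Proof of Theorem \ref{t:step}}\label{s:step}
Put $V:=L_{k-1}$, and let $E$, $Z$, $F$ and $W$ be as in \eqref{e:spaces}.

\smallskip\noindent
{\bf Step 1: Untwist the Maurer--Cartan equation.}
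Since $L$ is minimal, $\delta$ sends each generator of $C^*(L)$ to a sum of
products of at least two generators. Hence, for every $m$, the generators of
degree at most $m$ generate a dg subalgebra, namely $C^*(L/L_{\ge m})$. Let
$\xi\in V^*\otimes V\subset C^k(L)\otimes V$ be the canonical element. For
degree reasons,
\[
  \delta\xi=\omega\,\xi+c,\qquad
  \omega\in C^1(L)\otimes\End(V),\quad c\in C^{k+1}(L)\otimes V,
\]
where $\omega$ and $c$ involve only generators of degree less than $k$. Applying
$\delta$ again gives
\[
  0=(\delta\omega-\omega\,\omega)\,\xi+(\delta c-\omega\,c).
\]
Neither expression in parentheses involves a generator of degree $k$, so both
vanish.

An $n$-simplex $x$ of $X^{k-1}$ sends $\omega$ and $c$ to forms $\omega_x$ and
$c_x$ on $\Delta^n$. They depend smoothly on $x$, are compatible with simplicial
operators, and satisfy $d\omega_x=\omega_x\wedge\omega_x$ and
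$dc_x=\omega_x\wedge c_x$. A lift of $x$ to $X^k$ is a form $a\in E_n$ with
$da=\omega_x\wedge a+c_x$.

By Example \ref{ex:lie}, applied to $\GL(V)$, there is a unique $C^{r+1}$ map
$\gamma_x\colon\Delta^n\to\GL(V)$ with $\gamma_x(e_0)=1$ and
$d\gamma_x=-\gamma_x\omega_x$, and it depends smoothly on $x$. For any
$V$-valued form $a$ we have $d(\gamma_xa)=\gamma_x(da-\omega_x\wedge a)$.
Therefore $\gamma_xc_x\in Z_n$, and
\[
  X^k_n=\{(x,a)\in X^{k-1}_n\times E_n\mid d(\gamma_xa)=\gamma_xc_x\}.
\]
By uniqueness, $\gamma_x$ is compatible with simplicial operators up to a
constant factor:
\begin{equation}\label{e:const}
  \alpha^*\gamma_x=\gamma_x(e_{\alpha(0)})\cdot\gamma_{\alpha^*x}.
\end{equation}

\smallskip\noindent
{\bf Step 2: Construct $Y'$.}
For $y\in Y_n$, write $\gamma_y$ and $c_y$ for $\gamma_{f(y)}$ and $c_{f(y)}$.
Let $\hY:=Y\times_{X^{k-1}}X^k$, and define $Y'\subset\hY$ by a gauge condition:
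\begin{align*}
  \hY_n&=\{(y,a)\in Y_n\times E_n\mid d(\gamma_ya)=\gamma_yc_y\},\\
  Y'_n&:=\{(y,a)\in\hY_n\mid\gamma_ya\in F_n\}.
\end{align*}
Since $F$ is simplicial and $\GL(V)$-invariant, \eqref{e:const} shows that $Y'$
is a simplicial subset of $\hY$. With $R$ as in Lemma \ref{l:gauge}, the
diffeomorphism
\[
  (y,a)\longmapsto\bigl(y,\ \gamma_ya-R(\gamma_yc_y)\bigr)
\]
of $Y_n\times E_n$ carries $\hY_n$ onto $Y_n\times\ker d$, and $Y'_n$ onto
$Y_n\times W_n\cong Y_n\times V^{\binom nk}$. So $\hY$ and $Y'$ are reduced
simplicial submanifolds of $Y\times E$, and $Y'_n$ has the asserted form. The
projections $\pi\colon Y'\to Y$ and $Y'\to X^k$ give the commuting square.

\smallskip\noindent
{\bf Step 3: $\pi$ is a Kan fibration.}
We first show that $Y'(T)\to Y(T)$ is a Kan fibration of simplicial sets, for
any manifold $T$. Let $y\in Y_n(T)$, and let $(\partial_iy,a_i)_{i\ne j}$ be a
horn in $Y'(T)$ over $y$. By \eqref{e:const}, the forms
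$b_i:=(\partial_i\gamma_y)\,a_i$ constitute a horn in $F(T)$, and
$db_i=\partial_i(\gamma_yc_y)$. The homomorphism $d\colon F(T)\to Z(T)$ is
surjective by Lemma \ref{l:gauge}(2). So by (S1) this horn has a filler $b$ with
$db=\gamma_yc_y$, and $(y,\gamma_y^{-1}b)$ fills the original horn. The same
argument, with $E$ in place of $F$, shows that
\begin{equation}\label{e:fib}
  X^k(T)\to X^{k-1}(T)\quad\text{is a Kan fibration for every }T.
\end{equation}

We now show by induction on $n$ that $\lambda:=\lambda^n_j(\pi)$ is a surjective
submersion. By the inductive hypothesis, $T:=\Lambda^n_j(\pi)$ is a manifold
(Section \ref{s:liegroups}). Filling the universal horn, which is parametrized
by $T$, we obtain a global smooth section $z\mapsto(y_z,a_z)$ of $\lambda$. Let
$(y,a)$ be any point of $Y'_n$, and put $z_0:=\lambda(y,a)$, so that
$y_{z_0}=y$. The form $w:=\gamma_y(a-a_{z_0})$ lies in $W_n$, and
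$\partial_iw=0$ for $i\ne j$. Hence
\[
  z\longmapsto(y_z,\ a_z+\gamma_{y_z}^{-1}w)
\]
is a smooth section of $\lambda$ through $(y,a)$. This completes the induction.
Since Kan fibrations compose, $Y'$ is a Lie $\infty$-group.

\smallskip\noindent
{\bf Step 4: $Y'\to X^k$ is a weak equivalence.}
By \eqref{e:fib}, every stalk of $X^k\to X^{k-1}$ is a Kan fibration. Stalks
preserve pullbacks, so (S2) shows that $\hY\to X^k$ is a weak equivalence. It
remains to treat the inclusion $Y'\subset\hY$. Define
\[
  H\colon\hY\times\Delta^1\to\hY,\qquad
  H\bigl((y,a),\beta\bigr):=
  \Bigl(y,\ a-\gamma_y^{-1}\,d\bigl(\tau_\beta\,s(\gamma_ya)\bigr)\Bigr).
\]
This map is smooth, and it takes values in $\hY$ because it changes $\gamma_ya$
by an exact form. It is simplicial because the constant factor in
\eqref{e:const} commutes with $d$ and $s$, and so cancels. At the end
$\tau_\beta=0$ it is the identity. At the end $\tau_\beta=1$ it replaces
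$\gamma_ya$ by $(1-ds)(\gamma_ya)$, which is a retraction onto $Y'$ by Lemma
\ref{l:gauge}(1). Thus $Y'\subset\hY$ is a simplicial homotopy equivalence. \qed

\subsection{Proof of Theorem \ref{t:main}}
By (L2), $L\cong L'\oplus L''$, where $L'$ is minimal with underlying graded
space $H_*(L)$, and $L''$ is an acyclic complex with no higher brackets. Then
$\sint L\cong\sint L'\times\sint L''$. The space of generators of $C^*(L'')$ has
the form $D\oplus\delta D$, with $\delta$ injective on $D$. So $(\sint L'')_n$
is the Banach space of degree-preserving linear maps
$u\colon D\to\Omega(\Delta^n)$, and $(u,\beta)\mapsto\tau_\beta u$ is a smooth
simplicial contraction of $\sint L''$. Hence $\sint L'\to\sint L$ is a weak
equivalence, and we may assume that $L$ is minimal.

By (L1) and Theorem \ref{t:base}, there is a weak equivalence of Lie
$\infty$-groups $Y^1\to X^1=\sint L_0$, with $Y^1_n$ open in $G^n\times K_n$.
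Repeated application of Theorem \ref{t:step} gives a tower of Lie
$\infty$-groups $Y^k$, with compatible weak equivalences $Y^k\to X^k$.

Forms of degree greater than $n$ vanish on $\Delta^n$. So for $n\le k$, the maps
$(\sint L)_n\to X^k_n$ and $Y^{k+1}_n\to Y^k_n$ are diffeomorphisms. Therefore
$\cG:=\varprojlim_kY^k$ is a simplicial manifold, and the induced map
$\cG\to\sint L$ agrees with $Y^k\to X^k$ in simplicial degrees at most $k$. The
Kan condition in degree $n$ and the sheaf $\pi_n$ involve only degrees at most
$n+1$. It follows that $\cG$ is a Lie $\infty$-group, and that $\cG\to\sint L$
is a weak equivalence. Finally,
\[
  \cG_n\cong Y^1_n\times\prod_{k=2}^n(L_{k-1})^{\binom nk}.
\]
Since $K_n$ is countable, this is a Hausdorff, second countable manifold of
dimension \eqref{e:dim}. \qed

\begin{example}[The string Lie $2$-algebra of $\mathfrak{su}(2)$]
Let $G$ be the group of unit quaternions. Section \ref{s:base} applies without
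change with the quaternions $\mathbb{H}$ in place of $M$, and with
$U=\mathbb{H}\setminus\{0\}$ and $\rho(u)=u/|u|$. Let $L$ be the minimal Lie
$2$-algebra with $L_0=\g$ acting trivially on $L_1=\R$, and with ternary bracket
determined by a bi-invariant $3$-form $\eta$ on $G$. Here $\omega=0$, so
$\gamma_x=1$. We fix the sign of $\eta$ so that $c_x=\sigma^*\eta$ for
$x=-\sigma^{-1}d\sigma$.

An $n$-simplex of $\cG$ consists of unit quaternions $g_0=1,g_1,\dots,g_n$, an
element $\varphi\in K_n$ such that $u:=\sum_it_ig_i\varphi_i$ has no zero on
$\Delta^n$, and a $2$-form $a$ on $\Delta^n$ with
\[
  da=\bigl(u/|u|\bigr)^*\eta,\qquad dsa=0 .
\]
These data form a manifold of dimension $3n+\binom n2$. Note that $\cG$ is a
model for all of $\sint L$, rather than for its $2$-truncation.
\hfill$\blacklozenge$
\end{example}

\end{document}
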